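\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\SB}{SB}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}_C}
\newcommand{\SU}{\mathcal{SU}_C}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Vector bundles on nodal curves and decompositions of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

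\begin{abstract}
We study the fibres of the determinant map on the moduli space of vector bundles of rank $r$ and degree $0$ on a nodal curve. We prove that all of them, including the generic one, admit a decomposition of the diagonal in two cases: the curve is rational with $g$ nodes and $r$ is squarefree with no prime factor less than $g$, or the curve is singular of genus $2$ and $r$ is prime. The main tool is a common slot theorem for $g$ reduced norms of a division algebra of prime degree $p$, which we show to hold exactly when $g\le p$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, let $\U(r,d)$ be the moduli space of stable vector bundles of rank $r$ and degree $d$, and let $\SU(r,L)$ be the fibre of
$$\det\colon \U(r,d)\to \Pic^d(C)$$
over $L$. King and Schofield \cite{KS} proved that $\SU(r,L)$ is rational when $r$ and $d$ are coprime, and they reduced the general case to $d=0$. In degree $0$ and rank $r\ge 2$, the only case known to be rational is $g=r=2$, see \cite{NR}. For $g=2$, Brivio and Favale \cite{BF} showed that the theta divisor of $\U(r,r)\simeq\U(r,0)$ meets each fibre of the determinant in a rational variety. It is natural to ask how much of this remains true for the whole fibre.

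The first property to test is the existence of a decomposition of the diagonal, that is, the universal $\CH_0$-triviality of a smooth projective model. It holds for stably rational varieties, and it is the property which the specialization method of \cite{Vo,CTP} is designed to disprove.

We have not been able to decide this question for smooth curves, and the results below do not settle it. We answer it on their nodal degenerations, when the rank is squarefree and its prime factors are large with respect to the genus. Our main result is Theorem \ref{THM:MAIN}, which reads as follows.

\begin{thmA}
Let $C$ be an integral complex projective curve of arithmetic genus $g\ge2$ whose singularities are nodes, and let $r\geq 2$. Assume that one of the following holds:
\begin{enumerate}
\item $C$ is rational, $r$ is squarefree, and every prime factor of $r$ is at least $g$;
\item $C$ is singular, $g=2$, and $r$ is prime.
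\end{enumerate}
Then, for every field $k\supseteq\C$ and every $L\in\Pic^0(C)(k)$, the smooth projective models of the $k$-variety $\SU(r,L)$ are universally $\CH_0$-trivial. In particular this holds for the generic fibre of $\det\colon\U(r,0)\to\Pic^0(C)$.
\end{thmA}

In case (1), $\SU(r,L)$ is birational to the space of $g$-tuples of $r\times r$ matrices with prescribed determinants $f_1,\dots,f_g\in k^*$, up to simultaneous conjugation. Without the conditions on the determinants one gets the centre of the generic division algebra. This field is retract rational for squarefree $r$ by Saltman \cite{Sa}; see \cite{BPT,Be} for its rationality problem. When $L$ is trivial, case (1) follows from Saltman's theorem and from Wang's theorem on $SK_1$. The content of the statement lies in the twisted fibres. There one has to deform a division algebra to a split one in such a way that all the $f_i$ remain reduced norms throughout.

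For $g=2$ the deformation is provided by the Merkurjev--Suslin theorem. For larger $g$ it comes from our second result, which combines Theorem \ref{THM:SLOT} and Proposition \ref{PROP:SHARP}. Recall that a field is \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$.

\begin{thmB}
Let $p$ be a prime, $F\supseteq\C$ a $p$-special field, and $D$ a central division algebra of degree $p$ over $F$. Let $f_1,\dots,f_g\in F^*$ be reduced norms of $D$. If $g\le p$, then $D$ has a presentation $D=(a,b)$ as a symbol algebra such that $F(\sqrt[p]{a})$ splits all the algebras $(b,f_1),\dots,(b,f_g)$. For every $p$ this statement fails for $g=p+1$.
\end{thmB}

Theorem B belongs to the circle of ideas of Rost's chain lemma and norm principle \cite{Ro1,Ro2,HW}. The strategy of proving such a statement by showing that a map between parameter spaces has degree prime to $p$ is due to Rost. So is the use, for this purpose, of fixed points of elementary abelian $p$-groups. Here we compute the degree with the fixed point formula for a subgroup $(\mathbb Z/p)^2\subset PGL_p$, summed over the orbits of a second group which permutes the fixed points freely. The same computation gives the optimality of the bound.

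Section \ref{SEC:1} collects the results we use. Theorem B is proved in Section \ref{SEC:2} and Theorem A in Section \ref{SEC:3}.

\section{Background and known results}\label{SEC:1}

All fields contain $\C$. We fix a prime $p$ and set $\zeta=e^{2\pi i/p}$.

\subsection{Zero-cycles}\label{SUB:CH}
A smooth projective geometrically integral variety $W$ over a field $k$ is \emph{universally $\CH_0$-trivial} if $\deg\colon\CH_0(W_F)\to\mathbb Z$ is bijective for all fields $F\supseteq k$. This is a birational property. It holds if and only if the class of the generic point $\delta\in W(k(W))$ lies in the image of $\CH_0(W)\to\CH_0(W_{k(W)})$, see \cite[\S 1]{CTP}.

Every field $K$ has a \emph{$p$-special closure} $F$, that is, a $p$-special field which is a union of finite extensions of $K$ of degree prime to $p$. By the norm argument, an element in the kernel of $\CH_0(W_K)\to\CH_0(W_F)$ is killed by an integer prime to $p$. Hence a class which vanishes over a $p$-special closure for every prime $p$ is zero.

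We will also use the specialization homomorphism $\CH_0(W_{F((s))})\to\CH_0(W_F)$, which sends a rational point to its limit at $s=0$, see \cite[\S 20.3]{Fu}.

\subsection{Symbols and reduced norms}\label{SUB:SYM}
For $a,b\in F^*$, the symbol algebra $(a,b)$ is generated by $x,y$ with $x^p=a$, $y^p=b$, $yx=\zeta xy$. We put $F_a=F[u]/(u^p-a)$, and we write $(a,b,f)$ for the cup product of the Kummer classes of $a,b,f$ in $H^3(F,\mathbb Z/p)$. This product is alternating, because $-1$ is a $p$-th power. We need the following facts; \cite{GS} is a general reference.

\begin{enumerate}
\item[(F1)] An algebra of degree $p$ which is split by $F_a$ is of the form $(a,c)$.
\item[(F2)] An element $f\in F^*$ is a reduced norm of $(a,b)$ if and only if $(a,b,f)=0$ \cite[Theorem 12.2]{MS}.
\item[(F3)] If $A$ is a central simple algebra of squarefree index, every element of reduced norm $1$ is a product of commutators of $A^*$ \cite{Wa}.
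\item[(F4)] A class in $H^3(F(t),\mathbb Z/p)$ with zero residue at each closed point of $\mathbb A^1_F$ comes from $H^3(F,\mathbb Z/p)$. The latter group injects into $H^3(F((t^{-1})),\mathbb Z/p)$.
\end{enumerate}

If a linear algebraic group acts on a quasi-projective variety $Y$, we can twist $Y$ by a torsor over $F$. The $F$-points of the twist are the equivariant morphisms from the torsor to $Y$. Equivariant morphisms and linearized line bundles are twisted along with $Y$.

\subsection{The fixed point formula}\label{SUB:LOC}
Let $H=(\mathbb Z/p)^2$ and let $\alpha,\beta$ be a basis of its group of characters, written additively. We identify a character with its first Chern class. In this way the polynomial ring $\FF_p[\alpha,\beta]$ is a subring of $H^*(BH,\FF_p)$. We set
$$e=\prod_{\chi\neq0}\chi\in\FF_p[\alpha,\beta],$$
the product being taken over the $p^2-1$ nontrivial characters.

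Let $Y$ be a smooth complex projective $H$-variety, and let $i_B\colon B\to Y$ be a connected component of $Y^H$, with normal bundle $\mathcal N_B$. The equivariant Euler class $\eu(\mathcal N_B)$ becomes invertible when $e$ is inverted. By the localization theorem \cite{Qu}, the restriction $H^*_H(Y,\FF_p)\to H^*_H(Y^H,\FF_p)$ becomes an isomorphism. Therefore, as in \cite{AB}, every class $c$ satisfies
$$c=\sum_B i_{B*}\Big(\frac{c|_B}{\eu(\mathcal N_B)}\Big).$$
Let $\pi\colon Y\to Y'$ be a morphism of smooth projective $H$-varieties and let $B'$ be a component of $Y'^H$. Applying $\pi_*$ to this identity and restricting to $B'$ we get
\begin{equation}\label{EQ:LOC}
\sum_{\pi(B)\subseteq B'}\int_B\frac{c}{\eu(\mathcal N_B)}=\int_{B'}\frac{\pi_*c}{\eu(\mathcal N_{B'})}
\qquad\text{in } H^*(BH,\FF_p)[e^{-1}].
\end{equation}

We will freely use equivariant compactifications \cite{Su}, and equivariant resolutions of singularities and of indeterminacies \cite{Ko}.

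\section{Simultaneous reduced norms}\label{SEC:2}

In this section we prove Theorem B. Fix $g\geq1$, and put $G=PGL_p$ and $N=\mu_p^g$. Let $\varphi_1,\dots,\varphi_g$ be the projections $N\to\mu_p$.

Choose $\bx,\by\in M_p(\C)$ with $\bx^p=\by^p=1$ and $\by\bx=\zeta\bx\by$. Their classes generate a subgroup $H\simeq(\mathbb Z/p)^2$ of $G$. It acts by conjugation on $\bx$ and $\by$ through two characters $\alpha$ and $\beta$, which form a basis. Each character $i\alpha+j\beta$ occurs exactly once in $M_p(\C)$, on the line spanned by the \emph{invertible} matrix $\bx^i\by^j$. We set
$$\Gamma=H\times N.$$
By Kummer theory, the characters $\alpha,\beta,\varphi_1,\dots,\varphi_g$ attach to a $\Gamma$-torsor over $F$ elements $a,b,f_1,\dots,f_g$ of $F^*/F^{*p}$. We normalize them so that the element attached to a character is the $p$-th power of a generator of the corresponding twisted line. The twist of $M_p(\C)$ is then $(a,b)$.

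A smooth projective $\Gamma$-variety $Y$ will be called \emph{admissible} if $N$ acts freely on the set $\pi_0(Y^H)$. Let $c$ be a product of first Chern classes of $\Gamma$-linearized line bundles on such a $Y$. We define
$$\res(Y,c)=\sum_{B\in\pi_0(Y^H)/N}\ \int_B\frac{c}{\eu(\mathcal N_B)}.$$
Since $N$ commutes with $H$ and preserves $c$, the summands do not depend on the choice of representatives.

\begin{lemma}\label{LEM:RES}
Let $\pi\colon Y\to Y'$ be a morphism of irreducible smooth projective $\Gamma$-varieties, with $Y'$ admissible. Then $Y$ is admissible. Let $c$ and $c'$ be classes as above on $Y$ and $Y'$. Assume that $c$ has codimension $\dim Y-\dim Y'$, and write $\pi_*(c\cap[Y])=d\,[Y']$. Then
$$\res(Y,c\cdot\pi^*c')=d\cdot\res(Y',c').$$
\end{lemma}

\begin{proof}
The map $\pi_0(Y^H)\to\pi_0(Y'^H)$ is $N$-equivariant and $N$ acts freely on the target. So $N$ acts freely on the source, and the preimage of a set of representatives of the orbits is again a set of representatives. Now sum \eqref{EQ:LOC} over the chosen components $B'$, using $\pi_*(c\cdot\pi^*c')=d\,c'$.
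\end{proof}

We apply this to three varieties. The first one is $X=SL_p^g$. The group $G$ acts on it by simultaneous conjugation, and $N$ multiplies the $i$-th factor by $\varphi_i^{-1}$. A $(G\times N)$-torsor over $F$ is given by an algebra $A$ of degree $p$ and by elements $f_1,\dots,f_g$, and the corresponding twist of $X$ is
$$\{(z_1,\dots,z_g)\in A^g\mid \Nrd z_i=f_i\text{ for all }i\}.$$
We embed each factor of $X$ in the hypersurface $\{\det z=w^p\}\subset\PP(M_p(\C)\oplus\C)$. Let $\overline X$ be a $(G\times N)$-equivariant resolution of the product of these hypersurfaces which is an isomorphism over $X$.

\begin{lemma}\label{LEM:X}
The variety $\overline X$ is admissible and $\res(\overline X,1)=e^{-g}$.
\end{lemma}

\begin{proof}
An $H$-fixed point of the hypersurface with $w=0$ would be a singular matrix which is an eigenvector of $H$, and there is no such matrix. Hence $\overline X^H=X^H=\mu_p^g$, a single free $N$-orbit. The tangent space at each of its points is $\mathfrak{sl}_p^{\,g}$, whose Euler class is $e^g$.
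\end{proof}

For the second variety, let $\rho_i\colon\Gamma\to H$ be the homomorphism defined by $\alpha\circ\rho_i=\beta$ and $\beta\circ\rho_i=\varphi_i$. Put
$$P_i=\operatorname{Map}(\mu_p,\PP^{p-1})\simeq(\PP^{p-1})^p,\qquad P=P_1\times\dots\times P_g,$$
where $\Gamma$ acts on $\mu_p$ through $\alpha$, and on the target of $P_i$ through $\rho_i$. The twist of $P_i$ by a $\Gamma$-torsor is the Weil restriction $R_{F_a/F}\SB(b,f_i)$ of a Severi--Brauer variety. Therefore
\begin{equation}\label{EQ:POINT}
\text{the twist of $P$ has an $F$-point}\iff F_a\text{ splits }(b,f_i)\text{ for all }i.
\end{equation}

\begin{lemma}\label{LEM:P}
\begin{enumerate}
\item The set $P^H$ is a single free $N$-orbit. The Euler class of the tangent space at each of its points is $(-e/\alpha^{p-1})^g$.
\item There is a $\Gamma$-equivariant rational map $\psi\colon P\dashrightarrow X$.
\end{enumerate}
\end{lemma}

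\begin{proof}
(1) The subgroup $\ker\beta\subset H$ is killed by $\rho_i$ and permutes the $p$ factors of $P_i$ cyclically. So a point of $P_i^H$ is a constant map, whose value is one of the $p$ fixed points of the cyclic group $\rho_i(H)$ on $\PP^{p-1}$. The $i$-th factor of $N$ permutes these points simply transitively, and the other factors act trivially. The tangent weights are the characters $j\alpha+k\beta$ with $k\neq0$, each occurring once. Their product is $e/\prod_{j\neq0}(j\alpha)=-e/\alpha^{p-1}$.

(2) The action of $\Gamma$ on $P$ is faithful, so $\C(P)$ is a $\Gamma$-torsor over $K=\C(P)^\Gamma$. The twist of $P$ by this torsor has a tautological $K$-point. By \eqref{EQ:POINT} and (F1) we have $(b,f_i)\simeq(a,c_i)$ for some $c_i\in K^*$, hence $(a,b,f_i)=(a,a,c_i)=0$. By (F2) every $f_i$ is a reduced norm of $(a,b)$. Thus the twist of $X$ has a $K$-point, and such a point is an equivariant rational map $P\dashrightarrow X$.
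\end{proof}

The map $\psi$ is not dominant, since $\dim X-\dim P=g(p-1)$. We make up for this by varying the presentation of the algebra. Let
$$S=\{([x],[y])\in G\times G\mid yx=\zeta xy\},$$
and let $\overline S$ be its closure in $\PP(M_p(\C))^2$. A pair of invertible matrices with $yx=\zeta xy$ is conjugate to $(\bx,\by)$ up to scalars, so $S=G/H$. Our third variety is
$$Z=G\times^HP\longrightarrow S.$$
It carries an action of $G\times N$, and $\psi$ extends to a $(G\times N)$-equivariant rational map $Z\dashrightarrow X$.

Choose a smooth projective equivariant compactification $\overline Z$ of $Z$ with a morphism to $\overline S$. Since $Z\to S$ is proper, $Z$ is the preimage of $S$. Let $h_1,h_2$ be the pull-backs to $\overline Z$ of the two hyperplane classes. They are the first Chern classes of $(G\times N)$-linearized line bundles. Note that
\begin{equation}\label{EQ:DIM}
\dim Z-\dim X=(p+1-g)(p-1).
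\end{equation}

\begin{proposition}\label{PROP:Z}
The variety $\overline Z$ is admissible. Moreover:
\begin{enumerate}
\item if $g\le p$, then $\res\big(\overline Z,\,h_1^{(p-g)(p-1)}h_2^{p-1}\big)=(-1)^{g+1}e^{-g}$;
\item if $g=p+1$, then $\res(\overline Z,1)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvectors of $H$ in $M_p(\C)$ are invertible, so $\overline S^H=S^H$. The points of $S^H$ are the pairs $([\bx^i\by^j],[\bx^k\by^l])$ with $il-jk=1$ in $\FF_p$. We label such a point by its two characters $(\alpha',\beta')$. Thus $S^H$ is the set of bases with $\alpha'\wedge\beta'=\alpha\wedge\beta$.

Let $s=nH$ be the point with label $(\alpha',\beta')$. Then $n$ normalizes $H$, and the fibre of $Z$ over $s$ is $P$ with the action of $H$ conjugated by $n$. This conjugation replaces $(\alpha,\beta)$ by $(\alpha',\beta')$. By Lemma \ref{LEM:P}, the fixed points over $s$ form one free $N$-orbit. Hence $\overline Z$ is admissible.

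As $T_sS\simeq\mathfrak{pgl}_p$, the Euler class of $T\overline Z$ at the fixed points over $s$ is $e\cdot(-e/\alpha'^{\,p-1})^g$. The classes $h_1,h_2$ restrict to $-\alpha',-\beta'$. So, for $m,m'\ge0$,
\begin{equation}\label{EQ:SUM}
\res\big(\overline Z,h_1^{m(p-1)}h_2^{m'(p-1)}\big)=\frac{(-1)^g}{e^{g+1}}\sum_{(\alpha',\beta')}\alpha'^{\,(g+m)(p-1)}\beta'^{\,m'(p-1)}.
\end{equation}
For each $\alpha'\neq0$ there are $p$ choices of $\beta'$, namely $\beta'_0+j\alpha'$ with $j\in\FF_p$. If $m'=0$ the sum is therefore zero, which gives (2).

For (1) take $m=p-g$ and $m'=1$. Since $\sum_j(\beta_0'+j\alpha')^{p-1}=-\alpha'^{\,p-1}$, the sum in \eqref{EQ:SUM} equals $-\sum_{\chi\neq0}\chi^{p^2-1}$. The polynomial $\prod_\chi(u-\chi)$ is additive in $u$, so
$$\prod_{\chi\neq0}(u-\chi)=u^{p^2-1}+\lambda u^{p-1}+e$$
for some $\lambda\in\FF_p[\alpha,\beta]$. We evaluate this at all $\chi\neq0$ and add. We have $\sum_\chi\chi^{p-1}=0$, because a polynomial function of degree less than $2(p-1)$ on $\FF_p^2$ has sum zero. Hence
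$$\sum_{\chi\neq0}\chi^{p^2-1}=-(p^2-1)e=e,$$
and (1) follows.
\end{proof}

\begin{theorem}\label{THM:SLOT}
Let $F$ be a $p$-special field, $D$ a central division algebra of degree $p$ over $F$, and $f_1,\dots,f_g\in\Nrd(D^*)$ with $g\le p$. Then $D\simeq(a,b)$ for some $a,b\in F^*$ such that $F_a$ splits $(b,f_i)$ for all $i$.
\end{theorem}

\begin{proof}
Choose a smooth projective $(G\times N)$-variety $\widetilde Z$ with an equivariant birational morphism to $\overline Z$ and an equivariant morphism $\Psi\colon\widetilde Z\to\overline X$. Let $c$ be the pull-back to $\widetilde Z$ of $h_1^{(p-g)(p-1)}h_2^{p-1}$. By \eqref{EQ:DIM} we can write $\Psi_*(c\cap[\widetilde Z])=d\,[\overline X]$. Applying Lemma \ref{LEM:RES} to both morphisms, together with Lemma \ref{LEM:X} and Proposition \ref{PROP:Z}, we find
$$d\,e^{-g}=\res(\widetilde Z,c)=(-1)^{g+1}e^{-g}.$$
So $d$ is prime to $p$.

Now twist all these varieties by the $(G\times N)$-torsor given by $D$ and the $f_i$. By assumption the twist of $\overline X$ has an $F$-point $z$. By the projection formula, $c\cap\Psi^*[z]$ is a zero-cycle of degree $d$ on the twist of $\widetilde Z$. Since $F$ is $p$-special, this twist has an $F$-point, and then so does the twist of $\overline Z$.

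The image of this point in the twist of $\overline S$ is given by two nonzero elements $x,y\in D$ with $yx=\zeta xy$. They are invertible because $D$ is a division algebra. Hence the image lies in the twist of $S=G/H$. It defines a reduction of our torsor to $\Gamma$, whose invariants are $a=x^p$, $b=y^p$ and the $f_i$. The fibre over it is the twist of $P$ by this $\Gamma$-torsor, and it has an $F$-point. We conclude by \eqref{EQ:POINT}.
\end{proof}

\begin{proposition}\label{PROP:SHARP}
For $g=p+1$ there are $F$, $D$ and $f_1,\dots,f_g\in\Nrd(D^*)$ for which the conclusion of Theorem \ref{THM:SLOT} fails.
\end{proposition}

\begin{proof}
The action of $G\times N$ on $X$ is generically free. Its generic torsor, over $K=\C(X)^{G\times N}$, consists of an algebra $A$ and of reduced norms $f_1,\dots,f_g$ of $A$. Let $F$ be a $p$-special closure of $K$. It is enough to show that the twist of $Z$ has no $F$-point. Indeed $A_F$ is then a division algebra, since for a split algebra the presentation $a=b=1$ gives such a point.

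Assume that the twist of $Z$ has a point over a finite extension $K'/K$ of degree prime to $p$. The algebraic closure of $K$ in $\C(X)$ is $\C(X)^G$, which has degree $p^g$ over $K$. So $\C(X)\otimes_KK'$ is a field, on which $\Gamma$ acts. It has a smooth projective $\Gamma$-model $Y$ with equivariant morphisms
$$\pi_1\colon Y\to\overline X,\qquad\pi_2\colon Y\to\overline Z,$$
where $\deg\pi_1=[K':K]$ and $\pi_2$ is given by the $K'$-point. The three varieties have the same dimension by \eqref{EQ:DIM}. Lemma \ref{LEM:RES}, applied to $\pi_1$, gives $\res(Y,1)=[K':K]\,e^{-g}\neq0$. Applied to $\pi_2$, it shows that $\res(Y,1)$ is a multiple of $\res(\overline Z,1)=0$. This is a contradiction.
\end{proof}

\section{Zero-cycles on the fibres of the determinant}\label{SEC:3}

Let $C$ be an integral nodal complex projective curve of arithmetic genus $g\ge2$, with normalization $\nu\colon\widetilde C\to C$. For the moduli space $\U(r,0)$ of stable vector bundles on $C$ we refer to \cite[Chapter 5]{Ne}. We fix a field $k\supseteq\C$ and $L\in\Pic^0(C)(k)$.

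A vector bundle on $C$ is the same thing as a vector bundle on $\widetilde C$ together with, for each node, an isomorphism between its fibres at the two preimages of the node. So the stack of bundles with determinant $L$ is fibred over the irreducible stack of bundles with determinant $\nu^*L$, and the fibres are torsors under a power of $SL_r$. In particular it is geometrically irreducible, and the birational type of $\SU(r,L)$ can be computed on any nonempty open subset.

For a nonzero scalar $f$, let $X_f$ be the variety of $r\times r$ matrices with determinant $f$.

\begin{lemma}\label{LEM:MODEL}
\begin{enumerate}
\item If $\widetilde C=\PP^1$, then $\SU(r,L)$ is birational over $k$ to the quotient $(X_{f_1}\times\dots\times X_{f_g})/PGL_r$, for some $f_1,\dots,f_g\in k^*$.
\item If $\widetilde C$ is elliptic and $C$ has one node, then there is a dominant rational map $\SU(r,L)\dashrightarrow\PP^{r-1}_k$ whose generic fibre is birational to $X_f/T$. Here $K=k(\PP^{r-1})$, $f\in K^*$, and $T\subset PGL_{r,K}$ is the maximal torus defined by an \'etale subalgebra $\Lambda\subset M_r(K)$ of degree $r$.
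\end{enumerate}
In both cases the group acts by conjugation, and the action is generically free.
\end{lemma}

\begin{proof}
(1) A general bundle has trivial pull-back to $\PP^1$. It is then given by $g$ gluing matrices, up to simultaneous conjugation. Their determinants are the coordinates of $L$ in $\Pic^0(C)=\mathbb G_m^g$. As $g\ge2$, a general tuple generates the matrix algebra, so the action is generically free.

(2) Fix a point $o\in\widetilde C(\C)$. By Atiyah's classification \cite{At}, a general bundle on $\widetilde C$ with determinant $\nu^*L$ is geometrically of the form $\bigoplus_j\OO(q_j-o)$. Here $\sum q_j$ is a uniquely determined reduced divisor in $|\nu^*L(ro)|\simeq\PP^{r-1}_k$. This defines the rational map.

The generic divisor of this linear system is a point $q\in\widetilde C(\Lambda)$, with $\Lambda$ \'etale of degree $r$ over $K$. Let $V$ be the direct image of $\OO(q-o)$ on $\widetilde C_K$. Its automorphism group is $R_{\Lambda/K}\mathbb G_m$. Its fibres at the two preimages of the node are free $\Lambda$-modules of rank one, and we identify both with $\Lambda$. A gluing is then an element $z\in GL_K(\Lambda)$, taken up to conjugation by $\Lambda^*$. Since $\det V\simeq\nu^*L$, the glued bundle has determinant $L$ exactly when $\det z$ takes a certain value $f\in K^*$. Finally, over a splitting field of $\Lambda$, a matrix with no zero entry has trivial stabilizer in $T$.
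\end{proof}

\begin{proposition}\label{PROP:QUOT}
Let $K$ be a field, let $f_1,\dots,f_n\in K^*$, and put $Y=X_{f_1}\times\dots\times X_{f_n}$. Let $\mathcal G\subset PGL_{r,K}$ act on $Y$ by conjugation, and assume that one of the following holds:
\begin{enumerate}
\item $\mathcal G=PGL_r$, $n\ge2$, $r$ is squarefree, and every prime factor of $r$ is at least $n$;
\item $\mathcal G$ is the maximal torus defined by an \'etale algebra $\Lambda$, $n=1$, and $r$ is prime.
\end{enumerate}
Then a smooth projective model $W$ of $Y/\mathcal G$ is universally $\CH_0$-trivial.
\end{proposition}

\begin{proof}
Choose a dense invariant open subset $Y^\circ\subset Y$ which is a $\mathcal G$-torsor over an open subset $W^\circ\subset W$. Since $Y\simeq SL_r^n$ as a variety, $Y^\circ$ has a $K$-point. Let $w_0\in W(K)$ be its image.

Let $R$ be a local $K$-algebra. An $R$-point of $W^\circ$ is given by an Azumaya algebra $A$ of degree $r$ over $R$ and by elements $z_i\in A$ with $\Nrd z_i=f_i$, such that $(z_i)$ lies in the twist of $Y^\circ$. The last condition can be checked at the closed point. In case (2), $A$ comes with an embedding of $\Lambda\otimes_KR$ as a maximal \'etale subalgebra. In both cases, a point over a field lifts to $Y^\circ$ if and only if $A$ is split.

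\smallskip
\noindent\emph{Step 1: split points.} Let $F\supseteq K$ be a field and let $w\in W^\circ(F)$ be a point whose algebra is split. Then $[w]=[w_0]$ in $\CH_0(W_F)$. Indeed $SL_r(F)$ is generated by elementary matrices, so lifts of $w$ and $w_0$ are joined by a morphism $\mathbb A^1_F\to Y_F$. This gives a morphism $\PP^1_F\to W_F$ taking the values $w$ and $w_0$ at rational points.

By Section \ref{SUB:CH}, it now suffices to prove $[w]=[w_0]$ for every prime $p$, every $p$-special field $F\supseteq K$, and every point $w=(A,(z_i))\in W^\circ(F)$ with $A$ not split. The index of $A$ is then a power of $p$ dividing the squarefree number $r$. So $p$ divides $r$, and $A=M_m(D)$ with $D$ a division algebra of degree $p$. The $f_i$ are reduced norms of $A$, hence of $D$.

\smallskip
\noindent\emph{Step 2: choice of a presentation.} We claim that there are a presentation $D=(a,b)$ and a monic irreducible polynomial $h\in F[t]$ of degree $p$ such that
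\begin{equation}\label{EQ:H}
h(0)=a,\qquad F[t]/(h)\text{ splits }(b,f_i)\text{ for all }i.
\end{equation}
In case (2) we require in addition that $\Lambda_F\subset D$ is generated by the element $y$ with $y^p=b$.

In case (1) we have $n\le p$. We take the presentation of Theorem \ref{THM:SLOT} and $h=t^p+a$.

In case (2) we have $A=D$, and $\Lambda_F$ is a field of degree $p$ over $F$. It is cyclic because $F$ is $p$-special, so $\Lambda_F=F(y)$ with $y^p=b\in F^*$. By Skolem--Noether, $y$ is part of a presentation $D=(a,b)$. If $(b,f_1)$ is split we take $h=t^p+a$. Otherwise we use (F2) twice. Since $f_1$ is a reduced norm of $D$, we have $(b,f_1,a)=(a,b,f_1)=0$. Hence $a=\Nrd u$ for an element $u$ of the division algebra $(b,f_1)$. As $a$ is not a $p$-th power, $F(u)$ is a maximal subfield of this algebra, and $h(t)=\Nrd(t+u)$ satisfies \eqref{EQ:H}.

\smallskip
\noindent\emph{Step 3: the deformation.} Let $R$ be the local ring of $\mathbb A^1_F$ at $t=0$, and let $\mathcal D=(h(t),b)$. This is an Azumaya algebra over $R$ with $\mathcal D/t\mathcal D=D$.

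On $\mathbb A^1_F$, the class $(h(t),b,f_i)$ can be ramified only at the zero of $h$. Its residue there is the class of $(b,f_i)$, which vanishes by \eqref{EQ:H}. Moreover $h$ is a $p$-th power in $F((t^{-1}))$, being monic of degree $p$. So $(h(t),b,f_i)=0$ by (F4). By (F2) there are $u_i\in\mathcal D\otimes_RF(t)$ with $\Nrd u_i=f_i$.

Write $u_i=t^ju_i'$ with $u_i'\in\mathcal D\setminus t\mathcal D$. Since $D$ is a division algebra, $\Nrd u_i'$ is a unit of $R$. Hence $j=0$, and $u_i$ is a unit of $\mathcal D$.

Put $\mathcal A=M_m(\mathcal D)$ and $v_i=\operatorname{diag}(u_i,1,\dots,1)$. The element $v_i(0)^{-1}z_i\in A$ has reduced norm $1$, so it is a product of commutators by (F3). We lift their entries to units of $\mathcal A$, and multiply $v_i$ on the right by the resulting product of commutators. In this way we obtain $z_i(t)\in\mathcal A$ with
$$\Nrd z_i(t)=f_i,\qquad z_i(0)=z_i.$$
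In case (2), the element $y\in\mathcal D$ extends the given embedding of $\Lambda_F$. So $(\mathcal A,(z_i(t)))$ is an $R$-point of $W^\circ$. As $W$ is proper, it extends to a morphism $\gamma\colon\PP^1_F\to W_F$ with $\gamma(0)=w$.

Finally, $\mathcal A$ splits over $F((t^{-1}))$, where $h$ is a $p$-th power. By Step 1, the $F((t^{-1}))$-point defined by $\gamma$ is rationally equivalent to $w_0$. Specializing, we get $[\gamma(\infty)]=[w_0]$ in $\CH_0(W_F)$. Therefore $[w]=[\gamma(0)]=[\gamma(\infty)]=[w_0]$.
\end{proof}

\begin{theorem}\label{THM:MAIN}
Assume either that $C$ is rational and $r$ is squarefree with all prime factors at least $g$, or that $C$ is singular, $g=2$ and $r$ is prime. Then the smooth projective models of $\SU(r,L)$ are universally $\CH_0$-trivial over $k$.
\end{theorem}

\begin{proof}
If $C$ is rational, the statement follows from Lemma \ref{LEM:MODEL}(1) and Proposition \ref{PROP:QUOT}(1). This includes the curves of genus $2$ with two nodes.

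It remains to treat a curve of genus $2$ with one node. By Lemma \ref{LEM:MODEL}(2), there is a smooth projective model $W'$ of $\SU(r,L)$ with a morphism to $\PP^{r-1}_k$ whose generic fibre $W$ is a smooth projective model of $X_f/T$ over $K=k(\PP^{r-1})$. We have $k(W')=K(W)$, and $W$ is a closed subvariety of $W'_K$. By Proposition \ref{PROP:QUOT}(2), the generic point of $W'$ is rationally equivalent, over $k(W')$, to a zero-cycle on $W'_K$. As $K$ is purely transcendental over $k$, the map $\CH_0(W')\to\CH_0(W'_K)$ is surjective. We conclude by the criterion of Section \ref{SUB:CH}.
\end{proof}

\begin{remark}
The singularities of $C$ enter through (F2). The determinant of a gluing matrix lives in $\mathbb G_m$, and there a cohomological condition decides whether an element is a reduced norm. For a smooth curve one would need a substitute for (F2) with $\mathbb G_m$ replaced by the Jacobian, and we do not have one. Note also that Proposition \ref{PROP:SHARP} shows only that the bound in Theorem B is optimal. We do not claim that the bound in Theorem A is.
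\end{remark}

\end{document}
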